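\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\W}{\mathbb W}
\newcommand{\X}{\mathsf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Boundary stabilization of the wave and critical JMGT equations:\\ geometric control and the sharp H\"older threshold $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wave equation and the critical Jordan--Moore--Gibson--Thompson (JMGT) equation under a boundary feedback $a(x)u_t$, with a Neumann or Robin condition where $a$ vanishes. For smooth $a$, the theorem of Bardos, Lebeau and Rauch gives exponential decay of waves under geometric control. We determine exactly how much continuity this requires. Geometric control implies exponential decay for all $a$ with modulus of continuity $\omega$ if and only if $\omega(s)=O(s^{2/3})$. Below this threshold there are counterexamples on every smooth bounded domain, with $a$ smooth and positive except at a single point.

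For every bounded $a$, geometric control still gives polynomial decay. For $a\in C^\sigma$, $\sigma<2/3$, the optimal rate is $t^{-(6+3\sigma)/(2-3\sigma)}$ in the plane, and in all dimensions under the star-shaped condition. As a consequence, in dimensions two and three, small solutions of the nonlinear JMGT equation are global and decay for every bounded measurable feedback satisfying geometric control.
\end{abstract}

\noindent{\bf keywords:} boundary stabilization, geometric control, Lopatinski condition, whispering gallery waves, nonlinear acoustics.

\section{Introduction}
\subsection{PDE Model and an Overview}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outward normal $\nu$. The pressure of high intensity ultrasound in a thermally relaxing medium obeys the JMGT equation
\begin{equation}\label{jmgt}
\tau u_{ttt}+\alpha u_{tt}-c^2\Delta u-b\Delta u_t=k(u^2)_{tt},\qquad \tau,b,c>0 .
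\end{equation}
Its long time behavior depends on $\gamma=\alpha-\tau c^2/b$. Small solutions decay exponentially when $\gamma$ is uniformly positive, while the linear flow is conservative in the critical case $\gamma\equiv0$; see \cite{KLM,MMT,KLP} and the survey \cite{K}. We assume only $0\le\gamma\in L^\infty(\Omega)$. Decay must then be produced by the boundary law
\begin{equation}\label{bc}
\partial_\nu u+\kappa u+au_t=0\ \text{ on }\Gamma,\qquad 0\le a,\kappa\in L^\infty(\Gamma),\quad \kappa\not\equiv0 .
\end{equation}

The case of a Dirichlet condition on the undamped part of the boundary is treated in \cite{BLT}. Bongarti and Lasiecka \cite{BL} took up the problem \eqref{bc}, with a bounded measurable coefficient acting on an open part $\Gamma_1$. On the remaining part $\Gamma_0$ the uniform Lopatinski condition fails, and the traces of solutions are not controlled by the energy. To compensate, they require $\Gamma_0$ to be star-shaped and convex, and use the vector fields of \cite{LTZ}. This leaves the basic question open: when does \eqref{bc} stabilize, and at what rate?

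For $\gamma\equiv0$ the linear problem contains the classical one of the wave equation $u_{tt}=\Delta u$ with the boundary condition \eqref{bc}. Here the expected answer is the geometric control condition, whose sufficiency for smooth coefficients is due to Bardos, Lebeau and Rauch \cite[Theorem 5.5]{BLR}. For interior damping the corresponding statement holds for every continuous coefficient. The boundary statement, too, has been invoked for coefficients that are only continuous; see for instance \cite[Lemma 2.1]{W}.

We show that it is false in that generality. It holds down to the H\"older exponent $2/3$ and no further. In particular, adding a continuous nonnegative feedback to a stabilizing one can destroy uniform stability. We also find the decay that survives, and show that it is always fast enough for the nonlinear problem.

\section{Main Results and Discussion}
\subsection{Functional Analytic Setting}

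We write $\|\cdot\|$, $(\cdot,\cdot)$ for the interior $L^2$ norm and product, and $\|\cdot\|_\Gamma$, $(\cdot,\cdot)_\Gamma$ for those of $L^2(\Gamma)$. The space $H^1(\Omega)$ carries the norm $\|z\|_\kappa^2=\|\nabla z\|^2+\|\kappa^{1/2}z\|_\Gamma^2$. Rescaling time, which multiplies $a,\gamma,k$ by positive constants, turns \eqref{jmgt} into
\[
(\partial_t+m)(u_{tt}-\Delta u)+\gamma u_{tt}=k(u^2)_{tt},\qquad m>0 .
\]
As in \cite{MMT,BL}, the state is $\Phi=(u,z,w)$ with $z=u_t+mu$ and $w=z_t$. For any $\Phi$ in $\HH=H^1(\Omega)\times H^1(\Omega)\times L^2(\Omega)$, set $\dot u=z-mu$ and $\ddot u=w-m\dot u$. The equation becomes
\begin{equation}\label{abs}
\Phi_t=\A\Phi+\big(0,0,2k(\dot u^2+u\ddot u)\big),\qquad \A\Phi=(\dot u,\ w,\ \Delta z-\gamma\ddot u),
\end{equation}
where $\mathcal D(\A)$ is defined by $w\in H^1$, $\Delta z\in L^2$ and $\partial_\nu z+\kappa z+aw=0$. The same conditions define the domain of the wave generator $\W(z,w)=(w,\Delta z)$ on $H^1\times L^2$. Let $S(t)=e^{t\A}$ and $W(t)=e^{t\W}$. If $\gamma\equiv0$, the last two components of $S(t)\Phi$ are $W(t)(z,w)$. The nonlinear problem is posed in
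\[
\HH_1=\{\Phi\in\HH:\ \Delta u\in L^2,\ \partial_\nu u+\kappa u+a\dot u=0\},\qquad \|\Phi\|_{\HH_1}=\|\Phi\|_\HH+\|\Delta u\| .
\]

Let $\Sigma=\overline\Omega\times S^{d-1}$. Its boundary consists of the transversal points $\mathcal H$ and the tangential points $\mathcal G$. On $\mathcal G$, let $q$ be twice the normal curvature of $\Gamma$ in the direction $\xi$, with $q>0$ for a ball, and let $\mathcal G_d=\{q<0\}$.

A \emph{ray} is a generalized bicharacteristic \cite[Section 24.3]{H}. This is a curve $(x(t),\xi(t))$ in $\Sigma$ that is specularly reflected whenever it meets $\mathcal H$, each such time being isolated among boundary contacts. At all other times it is differentiable, with $\dot x=\xi$ and $\dot\xi=0$, except that $\dot\xi=-\frac q2\nu$ at points of $\mathcal G$ where $q>0$. Uniqueness of rays is not assumed.

A boundary point $(x,\xi)$ is \emph{nondiffractive} if $x+t\xi\notin\overline\Omega$ for some arbitrarily small $|t|$. Let $\Gamma_a$ be the open set of points near which $a$ has a positive essential lower bound. We use two assumptions.
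\begin{itemize}
\item[\bf(G)] \emph{Geometric control.} For some $T$, every ray of length $T$ contains a nondiffractive point over $\Gamma_a$.
\item[\bf(S)] \emph{Star-shaped condition.} For some $x_0\in\R^d$ and $c_0>0$, $a\ge c_0\,(x-x_0)\cdot\nu$ a.e.\ on $\Gamma$.
\end{itemize}
It is classical that (S) implies (G) \cite{BLR,Mi}. Indeed, along a ray with no nondiffractive point over $\{(x-x_0)\cdot\nu>0\}$, the bounded quantity $(x-x_0)\cdot\xi$ has only upward jumps and otherwise has derivative at least $1$. The hypotheses of \cite{BL} imply (S).

\subsection{Main Results}

A \emph{modulus} is a continuous, concave, increasing function $\omega$ with $\omega(0)=0$. The class $C^\omega$ consists of the functions with $|a(x)-a(y)|\le C\omega(|x-y|)$.

\begin{theorem}[\bf Exact threshold]\label{T1}
Fix any $\Omega$ and $\kappa$ as above, and a modulus $\omega$. The following are equivalent.
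\begin{itemize}
\item[\rm(i)] $\omega(s)=O(s^{2/3})$ as $s\to0$.
\item[\rm(ii)] $W(t)$ is exponentially stable for every $0\le a\in C^\omega$ satisfying {\rm(G)}.
\item[\rm(iii)] $S(t)$ is exponentially stable for every such $a$ and every $0\le\gamma\in L^\infty$.
\end{itemize}
\end{theorem}

The next two theorems describe what happens below the threshold. For $0\le\sigma<2/3$ put
\[
p_\sigma=\frac{6+3\sigma}{2-3\sigma}.
\]
When $\sigma=0$, the hypothesis $a\in C^\sigma$ means only that $a\in L^\infty$.

\begin{theorem}[\bf Decay rates]\label{T2}
Assume {\rm(G)} and $a\in C^\sigma$, $0\le\sigma\le2/3$. If $\sigma=2/3$, then $S(t)$ is exponentially stable. If $\sigma<2/3$, then
\begin{equation}\label{poly}
\|S(t)\A^{-1}\|_{\mathcal L(\HH)}\le C(1+t)^{-p}
\end{equation}
with $p=3/(2-3\sigma)$. If in addition $d=2$ or {\rm(S)} holds, then \eqref{poly} holds with $p=p_\sigma$. The same statements hold for $W(t)$.
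\end{theorem}

\begin{theorem}[\bf Loss of uniform stability]\label{T3}
Let $\Omega$ be arbitrary, $\gamma\equiv0$ and $0\le\sigma<2/3$. There are $x_*\in\Gamma$ and a continuous $a\in C^\sigma$, smooth and positive on $\Gamma\setminus\{x_*\}$ and satisfying {\rm(S)}, such that
\begin{equation}\label{lower}
\|(i\lambda_j-\W)^{-1}\|\ge \lambda_j^{1/p_\sigma}/\log\lambda_j\quad\text{for a sequence }\lambda_j\to\infty .
\end{equation}
Hence neither $W(t)$ nor $S(t)$ is exponentially stable, and \eqref{poly} fails for both whenever $p>p_\sigma$.

For $\sigma=0$ one may instead take $a=\mathbf 1_{\Gamma_1}$, where $\Gamma_1=\Gamma\setminus\overline{\Gamma_0}$ and $\Gamma_0$ is open and lies in an arbitrarily small neighborhood of $x_*$. The constructions depend on $\kappa$ only through an upper bound for it.
\end{theorem}

\begin{theorem}[\bf Global solutions and nonlinear stability]\label{T4}
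Let $d\in\{2,3\}$ and assume {\rm(G)}. In each of the following cases, \eqref{abs} has a unique mild solution $\Phi\in C([0,\infty);\HH_1)$ with $\Phi(0)=\Phi_0$.
\begin{itemize}
\item[\rm(i)] $a\in L^\infty$, $\Phi_0\in\HH_1\cap\mathcal D(\A)$, and $\varrho=\|\Phi_0\|_{\HH_1}+\|\A\Phi_0\|_\HH$ is small. Then $\|\Phi(t)\|_{\HH_1}\le C\varrho(1+t)^{-p}$, with $p\ge3/2$ as in Theorem \ref{T2}.
\item[\rm(ii)] $a\in C^{2/3}$, $\Phi_0\in\HH_1$, and $\|\Phi_0\|_\HH\|\Phi_0\|_{\HH_1}$ is small. Then $\|\Phi(t)\|_{\HH_1}\le Ce^{-\omega_0t}\|\Phi_0\|_{\HH_1}$ for some $\omega_0>0$.
\end{itemize}
\end{theorem}

\subsection{Discussion}

\emph{The mechanism.} A whispering gallery wave of frequency $1/h$ and unit mass has a trace of size $h^{-1/3}$. A feedback of size $h^{2/3}$ therefore acts on it at order one. Place a somewhat larger feedback on thin strips around the nodes of a standing wave of this type. It barely damps that wave, but it overdamps the companion wave shifted by a quarter period. Energy can travel along $\Gamma$ only by exciting the companion, so the standing wave is trapped. The strips are a distance of order $h$ apart, which gives the exponent $2/3$. Placing absorbers at nodes is reminiscent of the Borrmann effect in X-ray diffraction.

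\emph{Relation to \cite{BL}.} In a ball, the partition in Theorem \ref{T3} meets the star-shaped and convexity hypotheses of \cite{BL}, with $\kappa=\mathbf 1_{\Gamma_0}$. Thus \cite[Theorem 2.2]{BL}, which allows arbitrary open $\Gamma_0,\Gamma_1$, needs a further assumption on the interface. Its proof uses a tangential trace estimate on $\Gamma_1$ up to that interface. Our $\Gamma_0$ has infinitely many components, so the example says nothing against regular interfaces. Theorems \ref{T2} and \ref{T4} cover every partition and every bounded coefficient, with $p=3$ in the geometry of \cite{BL}.

\emph{Earlier work and methods.} The closest phenomenon we know of is due to J.~Wang and R.~P.~T.~Wang \cite{WW}, whose decay estimates for fractional waves with interior damping depend on the H\"older exponent under geometric control. Overdamping by singular interior coefficients is discussed in \cite{KW}.

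The $h^{-1/3}$ trace bound is Tataru's \cite{Ta}. We reprove the version we need, using the normal energy as in \cite{BHT}. The use of defect measures follows \cite{BuL,CR,BDL}. In particular, \cite{CR} treats propagation under a homogeneous Neumann condition. Our Neumann data are small only in $L^2$, which is not negligible at glancing points, so we prove the propagation result in full. The Airy boundary layer is classical \cite{BB}, and Lemma \ref{dual} is in the spirit of \cite{CPSST}.

We do not determine the optimal exponent when $d\ge3$ and only (G) holds. It lies between $3/(2-3\sigma)$ and $p_\sigma$.

\section{Linear Semigroups -- Reduction to Quasimodes}

\begin{lemma}
The semigroup $S(t)$ is bounded. If $\Gamma_a\ne\emptyset$, then $\A$ has no spectrum on $i\R$.
\end{lemma}
\begin{proof}
The operator $\W$ is maximal dissipative by the Lax--Milgram lemma, and $\A$ is a bounded perturbation of $0\oplus\W$. For the form $\mathcal E(\Phi,\Phi)=\|z\|_\kappa^2+\|w\|^2+m\|\gamma^{1/2}\dot u\|^2$, Green's formula gives
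\begin{equation}\label{diss}
\Re\mathcal E(\A\Phi,\Phi)=-\|a^{1/2}w\|_\Gamma^2-\|\gamma^{1/2}\ddot u\|^2 .
\end{equation}
So $(z,w)$ stays bounded along the flow, and so does $u$, because $u_t+mu=z$.

Replacing $\gamma\ddot u$ by $\gamma w$ changes $\A$ by a compact operator. The result is triangular, with diagonal blocks $-m$ and an operator with compact resolvent. Hence $i\lambda-\A$ is Fredholm of index zero for real $\lambda$. On its kernel, \eqref{diss} gives $aw=0$ and $\gamma\ddot u=0$. Thus $w=i\lambda z$, $\Delta z+\lambda^2z=0$ and $\partial_\nu z+\kappa z=0$. If $\lambda=0$, this forces $z=0$. If $\lambda\ne0$, the Cauchy data of $z$ vanish on $\Gamma_a$, and $z=0$ by unique continuation. In both cases $\Phi=0$.
\end{proof}

We use the following criterion for a bounded Hilbert space semigroup with no spectrum on $i\R$. The bound $\|(i\lambda-\A)^{-1}\|=O(|\lambda|^\beta)$ as $|\lambda|\to\infty$ is equivalent to exponential stability if $\beta=0$ \cite{P}, and to \eqref{poly} with $p=1/\beta$ if $\beta>0$ \cite{BT}. Put $P=-h^2\Delta-1$.

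\begin{lemma}\label{red}
Suppose that this resolvent bound fails for some $\beta\in[0,2/3]$, and put $\delta=h^\beta$. Then along a sequence $h\to0$ there are $v\in C^\infty(\overline\Omega)$ with
\begin{equation}\label{qm}
\begin{gathered}
\|v\|=1,\qquad \|h\nabla v\|=O(1),\qquad \|Pv\|=o(h),\\
\|a^{1/2}v\|_\Gamma^2=o(\delta),\qquad \|h\partial_\nu v+iav\|_\Gamma=O(h^{1/2}).
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Since $\A$ is real, there are $\lambda=1/h\to+\infty$ and $\|\Phi\|_\HH=1$ with $(i\lambda-\A)\Phi=(F_0,F_1,F_2)=o(\delta)$. By \eqref{diss}, $\|a^{1/2}w\|_\Gamma^2+\|\gamma^{1/2}\ddot u\|^2=o(\delta)$. The three equations give
\[
\|u\|_\kappa=o(1),\qquad w=i\lambda z-F_1,\qquad \|i\lambda w-\Delta z\|=o(1).
\]
Pairing the last with $z$ yields $\|w\|^2=\|z\|_\kappa^2+o(1)$. Hence $\|w\|^2\to1/2$.

Solve $(1-h^2\Delta)\phi=F_1$ with $\partial_\nu\phi=0$. By the spectral theorem, $\phi=o(1)$ in $H^1$ and $\|\phi-F_1\|=o(h)$. Put $v=i\lambda z-\phi$. Then
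\[
Pv=2(\phi-F_1)+o(h)=o(h),\qquad h\partial_\nu v=-iaw-i\kappa z .
\]
The inequality $\|f\|_\Gamma^2\lesssim\|f\|\,\|f\|_{H^1}$ shows that $z$ and $v-w=F_1-\phi$ are $O(h^{1/2})$ in $L^2(\Gamma)$. After normalization this gives \eqref{qm}. To make $v$ smooth, approximate $(1-\Delta)v$ and $\partial_\nu v$ in $L^2$ by smooth functions and solve the Neumann problem.
\end{proof}

\section{Decay Rates -- Proof of Theorem \ref{T2}}
\subsection{Boundary traces}

Near $\Gamma$ we use normal coordinates $(r,y)$, where $r=\dist(x,\Gamma)$, with dual variables $(\xi_r,\eta)$ and $dx=J\,dr\,d\Gamma$. Fix a nonincreasing cutoff $\chi(r)$, equal to $1$ near $0$ and supported in this collar, and put $\chi_\ell(r)=\chi(r/\ell)$. Define
\[
[v]_h=\|v\|+\|h\nabla v\|+h^{-1}\|Pv\|+\|h\partial_\nu v\|_\Gamma .
\]
If $[v]_h=O(1)$, then $V=\chi J^{1/2}v$ satisfies, with $'=\partial_r$,
\[
h^2V''+R(r)V=f,\qquad \|f\|=O(h),\qquad g:=hV'(0)=-h\partial_\nu v+O_{L^2}(h^{1/2}).
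\]
Here $R(r)$ is the symmetric operator on $L^2(\Gamma)$ with quadratic form $\int_\Gamma(|\phi|^2-|h\nabla_\Gamma\phi|_r^2)$. Its symbol is
\[
R=1-|\eta|_r^2=R_0-rq(y,\eta)+O(r^2),
\]
and $R_0=R(0)=1+h^2\Delta_\Gamma$ as an operator.

We use the standard semiclassical calculus \cite{Z}. Let $\Psi^c$ denote the compactly microlocalized pseudodifferential operators on $\Gamma$. Let $B$ be the sum of an element of $\Psi^c$ and a smooth function of $y$, and put $V_B=BV$. Then
\[
f_B:=h^2V_B''+RV_B=Bf+[R,B]V=O_{L^2}(h).
\]
The normal energy $e_B(r)=\|hV_B'\|_\Gamma^2+(RV_B,V_B)_\Gamma$ vanishes for large $r$ and satisfies
\begin{equation}\label{en}
e_B'=2\Re(f_B,V_B')_\Gamma+(R'V_B,V_B)_\Gamma,\qquad
\sup_r|e_B|\lesssim\|hV_B'\|+\|h\nabla_\Gamma V_B\|^2\lesssim1 .
\end{equation}

\begin{lemma}\label{ode}
{\rm(i)} Uniformly in $s\in\R$, with norms in $L^2(0,1)$,
\[
|Y(0)|\lesssim|Y'(0)|+\|Y\|+\|Y''+sY\| .
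\]
{\rm(ii)} For each $c>0$ there are $N,C$ such that for all $s\in\R$, with norms in $L^2(0,N)$,
\[
-s|Y(0)|^2\le\tfrac c2\|Y\|^2+C|Y'(0)|^2+C\|Y''+(s+c\rho)Y\|^2,
\]
where $\rho$ is the independent variable.
\end{lemma}
\begin{proof}
For $s\ge-1$, (i) follows from variation of constants, since $\cos(\sqrt s\rho)$ is bounded below in $L^2(0,1)$. For $s=-K^2\le-1$, test $Y''+sY$ against $e^{-K\rho}$ times a cutoff equal to $1$ near $0$. This gives
\[
K|Y(0)|\le|Y'(0)|+CK^{-1/2}\big(\|Y\|_{L^2(0,1)}+\|Y''+sY\|_{L^2(0,1)}\big).
\]
This proves (i), and also (ii) for $s\le-s_0$, with $s_0$ large and any $N\ge1$.

Statement (ii) is trivial for $s\ge0$. For $s\in[-s_0,0]$, let $\phi_s''+(s+c\rho)\phi_s=0$, $\phi_s(0)=1$, $\phi_s'(0)=0$. By the Airy asymptotics, $\phi_s\notin L^2(0,\infty)$. By compactness, one $N$ gives $\|\phi_s\|_{L^2(0,N)}^2\ge4s_0/c$ for all these $s$. Finally, variation of constants bounds $Y-Y(0)\phi_s$ on $(0,N)$ in terms of $|Y'(0)|$ and $\|Y''+(s+c\rho)Y\|$, and (ii) follows.
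\end{proof}

We apply this lemma in an eigenbasis of $R_0$, after the rescaling
\begin{equation}\label{scale}
L=h^{2/3},\qquad Y(\rho)=L^{1/2}V_B(L\rho),\qquad s=R_0/L .
\end{equation}
Then $Y(0)=h^{1/3}Bv$, $Y'(0)=Bg$, and
\[
\|Y''+(s+c\rho)Y\|_{\rho<N}=L^{-1}\|f_B+(R_0-R(r)+cr)V_B\|_{r<NL}.
\]
Let $\Pi\in\Psi^c$ be a smooth compactly supported function of $-h^2\Delta_\Gamma$, equal to $1$ on a large interval $[0,N_0]$. We write $H_h^j$ for Sobolev spaces in which each derivative carries a factor $h$.

\begin{lemma}\label{trace}
If $[v]_h=O(1)$, then
\[
\|v\|_{H^1_h(\Gamma)}\lesssim h^{-1/3},\qquad
\|(1-\Pi)v\|_{H^1_h(\Gamma)}\lesssim\|g\|_\Gamma+h^{1/2},\qquad
\|R_0\Pi v\|_\Gamma\lesssim1 .
\]
\end{lemma}
\begin{proof}
Take $B=1-\Pi$. For $N_0$ large, $-R(r)$ is coercive in $H^1_h(\Gamma)$ on the range of $B$. Pairing $f_B$ with $V_B$ and using $\|V_B(0)\|_\Gamma\lesssim h^{-1/2}\|V_B\|_{H^1_h}$ gives $\|V_B\|_{H^1_h}\lesssim h+h^{1/2}\|g\|_\Gamma$. By \eqref{en}, $|e_B(0)|\lesssim h+\|g\|_\Gamma^2$. Coercivity at $r=0$ gives the second bound.

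For $B=\Pi$, Lemma \ref{ode}(i) and \eqref{scale}, with $c=0$, give $h^{1/3}\|\Pi v\|_\Gamma\lesssim1$. The first bound follows.

For $B_\pm=\frac12(1\pm R_0)\Pi$ we have $e_{B_+}(0)-e_{B_-}(0)=\|R_0\Pi v\|_\Gamma^2+O(1)$, which gives the third.
\end{proof}

\subsection{Propagation of boundary dissipation}

From now on $v$ satisfies \eqref{qm}. Then $g=iav+O(h^{1/2})\to0$ in $L^2(\Gamma)$, and $f=o(h)$ in the region where $\chi=1$.

Let an underline denote extension by zero. Pass to a subsequence for which $\underline v$ has a semiclassical measure $\mu$. By Lemma \ref{trace}, the boundary terms in $P\underline v$ are $O(h^{1/6})$ in $H_h^{-2}(\R^d)$. Thus $\underline v-\Theta(hD)\underline v\to0$ in $L^2$ whenever $\Theta\in C_c^\infty(\R^d;[0,1])$ equals $1$ near the unit sphere. So $\mu$ is a probability measure on $\Sigma$.

Green's formula gives $\|h\nabla v\|\to1$. Also $h\nabla\Theta(hD)\underline v=\Theta(hD)\underline{h\nabla v}+o(1)$, and the left side has norm tending to $1$. Hence $\underline{h\nabla v}-h\nabla\Theta(hD)\underline v\to0$. Consequently, quadratic forms in $V$, $hV'$ and $h\nabla_\Gamma V$, with tangential operators as coefficients, converge to the $\mu$-integrals of their symbols.

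Put $\X=2\xi\cdot\nabla_x$. In the collar, $\X=2\xi_r\partial_r+(\partial_rR)\partial_{\xi_r}-\{R,\cdot\}$, and $\xi_r^2=R$ on $\Sigma$. Let $B$ have real principal symbol $\psi$, and let $\ell$ be small. Passing to the limit in $e_B(0)=-\int(\chi_\ell e_B)'dr$ with \eqref{en} gives
\begin{equation}\label{flux}
\begin{aligned}
\lim_{h\to0}(R_0Bv,Bv)_\Gamma&=-\int\X(\chi_\ell\psi^2\xi_r)\,d\mu\\
&=\int\Big(-2\chi_\ell'\xi_r^2\psi^2-\chi_\ell(\partial_rR)\psi^2+\chi_\ell\xi_r\{R,\psi^2\}\Big)d\mu .
\end{aligned}
\end{equation}

\begin{lemma}\label{null}
We have $\mu(\mathcal H\cup\mathcal G_d)=0$. Moreover, the limit in \eqref{flux} is nonnegative.
\end{lemma}
\begin{proof}
For $B=1$, \eqref{en} gives $\int\chi_\ell e_B\,dr=O(\ell)$. Hence $\int\chi_\ell\xi_r^2\,d\mu=O(\ell)$, and $\mu(\mathcal H)=0$.

Fix a point of $\mathcal G_d$, where $q=-c<0$, and take $N,C$ from Lemma \ref{ode}(ii). Let $\psi_0\in C_c^\infty(T^*\Gamma)$ be real, nonzero at that point, and supported where $|q+c|\le\epsilon$. Put $m_0=\int_{r=0}\psi_0^2\,d\mu$. Let $B$ have symbol $\psi=\psi_0\psi_1(R_0/\ell)$, with $\psi_1\in C_c^\infty(\R)$ real and $\psi_1(0)=1$. Since $\mu(\mathcal H)=0$, we have $\psi=\psi_0$ $\mu$-a.e.\ on $\{r=0\}$.

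On the support of the integrands in \eqref{flux}, $\xi_r^2=O(\ell)$. Also $\{R,\psi^2\}=O(1)$ there, because $\{R,R_0\}=O(r)$. The first integrand is therefore bounded and supported in $\{0<r\lesssim\ell\}$, and the third is $O(\ell^{1/2})$. So, as $\ell\to0$,
\[
-\lim_{h\to0}(R_0Bv,Bv)_\Gamma\longrightarrow-\int_{r=0}q\psi_0^2\,d\mu\ge(c-\epsilon)m_0 .
\]

On the other hand, for fixed $\ell$ we have $\limsup\|V_B\|_{r<NL}^2\le m_0$. The operator $R_0-R(r)+cr$ has symbol $r(q+c)+O(r^2)$, so
\[
\limsup_{h\to0}L^{-2}\|f_B+(R_0-R(r)+cr)V_B\|^2_{r<NL}\le N^2\epsilon^2m_0 .
\]
Lemma \ref{ode}(ii) and \eqref{scale} now give $(c-\epsilon)m_0\le(c/2+CN^2\epsilon^2)m_0$. For small $\epsilon$ this forces $m_0=0$. Thus $\mu(\mathcal G_d)=0$.

Finally, fix any $\psi$ and let $\ell\to0$ in \eqref{flux}. The first term is nonnegative, the second tends to $\int_{r=0}q\psi^2d\mu\ge0$, and the third tends to zero.
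\end{proof}

The regularity of $a$ enters the propagation argument only through the following condition.

\begin{proposition}\label{prop}
If {\rm(G)} holds, no sequence satisfying \eqref{qm} can also satisfy
\begin{equation}\label{star}
(av,Bv)_\Gamma\to0\qquad\text{for every }B\in\Psi^c .
\end{equation}
\end{proposition}
\begin{proof}
Assume \eqref{star}.

\emph{Step 1: invariance.} We claim that
\begin{equation}\label{inv}
\int\X b\,d\mu=0\quad\text{for all $b\in C^\infty(\Sigma)$ such that $b|_{r=0}$ is a smooth function of $(y,\eta)$.}
\end{equation}
For $b$ supported over $\Omega$, this is the usual consequence of $Pv=o(h)$. For $b$ vanishing at $r=0$, apply that case to $(1-\chi_\ell)b$. The functions $\X(\chi_\ell b)$ are bounded and tend to zero off $\mathcal H$, so the claim follows from Lemma \ref{null}.

It remains to treat $b=\chi_\ell\psi(y,\eta)$, where $\psi$ is the symbol of a symmetric $B\in\Psi^c$. Integrating by parts in $h^{-1}\Im(f,\chi_\ell BV)=o(1)$ gives
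\[
\tfrac12\int\X(\chi_\ell\psi)\,d\mu=-\lim\Im(g,Bv)_\Gamma .
\]
This limit is zero by \eqref{star}, since $g-iav=O(h^{1/2})$ and $Bv=O(h^{-1/3})$.

\emph{Step 2: $\supp\mu$ contains no nondiffractive point over $\Gamma_a$.} We have $v\to0$ in $L^2_{\rm loc}(\Gamma_a)$. So the left side of \eqref{flux} vanishes when $\psi\in C_c^\infty(T^*\Gamma_a)$. By polarization, $\int\X(\chi_\ell b_1\xi_r)\,d\mu=0$ for all $b_1\in C_c^\infty(T^*\Gamma_a)$.

By Whitney's theorem on even functions, every smooth function on $\Sigma\cap\{r=0\}$ has the form $b_0(y,\eta)+b_1(y,\eta)\xi_r$. Together with \eqref{inv}, this shows that $\X\mu=0$ in $\R^d\times S^{d-1}$ over a ball around each point of $\Gamma_a$. There $\supp\mu$ is invariant under straight line motion, and it lies over $\overline\Omega$. This proves the assertion.

\emph{Step 3: $\supp\mu$ contains rays of every length.} Choose a smooth vector field $n$, parallel to $\nabla r$ near $\Gamma$, with $n=\nu$ on $\Gamma$ and $|n|<1$ in $\Omega$. The map
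\[
\pi(x,\xi)=(x,\ \xi-(\xi\cdot n)n)
\]
identifies each point of $\mathcal H$ with its reflection and is otherwise injective on $\Sigma$. Define a bounded Borel field on $\R^{2d}$ by $\mathsf Y=\frac12(\X\pi)\circ\pi^{-1}$ on $\pi(\Sigma\setminus\mathcal H)$, and by zero elsewhere. By \eqref{inv}, $\operatorname{div}(\mathsf Y\pi_*\mu)=0$.

The superposition principle \cite[Theorem 8.2.1]{AGS} then provides, on any bounded time interval, a probability measure on absolutely continuous integral curves of $\mathsf Y$ whose time marginals all equal $\pi_*\mu$. By Fubini's theorem and Lemma \ref{null}, one of these curves stays in $\pi(\supp\mu)$ and spends zero time in $\pi(\mathcal H\cup\mathcal G_d)$. We check that it lifts to a ray.

Over $\Omega$ it is a straight line. In the collar, $r,y,\eta$ are smooth functions of $\pi$. Thus $\dot r=\xi_r$ a.e., and $(y,\eta)$ is a $C^1$ solution of Hamilton's equations for $\frac12|\eta|_r^2$. In particular, along the curve,
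\[
\tfrac{d}{dt}R_0=O(r),\qquad \xi_r^2=R_0-rq+O(r^2).
\]
Let $r(t_0)=0$. There are three cases.
\begin{itemize}
\item The point lies in $\pi(\mathcal H\cup\mathcal G_d)$. Near $t_0$, the zeros of $r$ form a null set. On each interval where $r>0$, the function $r$ is strictly monotone (case $\mathcal H$) or convex (case $\mathcal G_d$), so it cannot vanish at both ends. Hence $t_0$ is an isolated zero. The curve is reflected in the first case and continues straight in the second.
\item The point is tangential and $q>0$. Then $0\le r\lesssim R_0$ near $t_0$. Gronwall's lemma gives $R_0=r=0$, so the curve glides along $\Gamma$.
\item The point is tangential and $q=0$. With $s=|t-t_0|$, we have $r,q=O(s)$, hence $\xi_r^2=O(s^2)$. This gives $r=O(s^2)$ and then $\xi_r^2=O(s^3)$. So $\dot\xi_r(t_0)=0$, as for the tangent line.
\end{itemize}
The lift is therefore a ray contained in the closed set $\supp\mu$. Steps 2 and 3 contradict (G).
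\end{proof}

\subsection{The dissipation controls the tangential gradient}

The sharp exponent comes from the following inequality.

\begin{lemma}\label{sub}
Let $0<\delta\le1$, $N\ge1$ and $0\le a\in L^\infty(\R)$. Suppose that $|a(s)-a(t)|\le\varpi$ for $|s-t|\le\delta$. Then every real $f\in C_c^\infty(\R)$ satisfies
\[
\int a f'^2\le C\delta^{-2}\int af^2+C(\varpi\delta+\delta^{2N})\|f\|_{H^{N+1}}^2,
\]
where $C$ depends only on $N$ and $\|a\|_\infty$.
\end{lemma}
\begin{proof}
Only the set $E=\{|f|<\delta|f'|\}$ needs attention. On each component of $\{f'\ne0\}$, integrate the derivative of $\delta f'^2\arctan(f/\delta f')$, a function that tends to zero at the endpoints. This gives
\[
\frac12\int_Ef'^2\le\int_{f'\neq0}\frac{\delta^2f'^4}{f^2+\delta^2f'^2}\le\Big(\pi+\frac12\Big)\delta\int|f'f''| .
\]
Now $a\le\varpi+a_-$, where $a_-=(a-\varpi)_+$. The contribution of $\varpi$ on $E$ has just been bounded. For the rest, use the scaled Sobolev inequality
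\[
f'(s)^2\lesssim\int_{|t-s|<\delta}\big(\delta^{-3}f(t)^2+\delta^{2N-1}f^{(N+1)}(t)^2\big)dt .
\]
Multiply it by $a_-(s)$, note that $a_-(s)\le a(t)$ for $|t-s|\le\delta$, and integrate in $s$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

In each case we exclude \eqref{qm} for the relevant $\beta$. The statements for $W(t)$ follow by taking $\gamma\equiv0$.

\emph{The general case: $\beta=2/3-\sigma$.} The kernel of $B\in\Psi^c$ is $O(h^{1-d}(1+\dist/h)^{-N})$ for every $N$, and $a^{1/2}\in C^{\sigma/2}$. Schur's test gives $\|[a^{1/2},B]\|\lesssim h^{\sigma/2}$. By Lemma \ref{trace},
\[
|(av,Bv)_\Gamma|\lesssim\|a^{1/2}v\|_\Gamma\big(\|a^{1/2}v\|_\Gamma+h^{\sigma/2-1/3}\big)=o(\delta^{1/2})\,O(\delta^{-1/2})\to0 .
\]
Proposition \ref{prop} gives a contradiction. This includes the endpoint $\sigma=2/3$, $\beta=0$.

\emph{The sharp cases: $\beta=1/p_\sigma$.} Now $\delta^{2+\sigma}=h^{2/3-\sigma}$. By Lemma \ref{trace}, $(1-\Pi)v=o(\delta^{1/2})$ in $H^1_h(\Gamma)$. Hence $\|a^{1/2}\Pi v\|_\Gamma^2=o(\delta)$, while $\Pi v=O(h^{-1/3})$ in every $H^j_h(\Gamma)$.

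Localize $\Pi v$ to charts and take real and imaginary parts. Apply Lemma \ref{sub} along each coordinate direction, in the variable $y_i/h$, with $\varpi=C(h\delta)^\sigma$ and $N$ large. Integrating in the remaining variables, we obtain
\begin{equation}\label{grad}
\|a^{1/2}h\nabla_\Gamma v\|_\Gamma^2\lesssim\delta^{-1}+(\delta^{1+\sigma}h^\sigma+\delta^{2N})h^{-2/3}\lesssim\delta^{-1}.
\end{equation}

Suppose that $d=2$, and let $y$ be arclength. Any symbol can be written $b_0(y)+b_1(y)\eta+b_2(y,\eta)(1-\eta^2)$ with smooth coefficients. Lemma \ref{trace} then gives, for $B\in\Psi^c$,
\[
Bv=b_0v+b_1hD_yv+O_{L^2}(1).
\]
By \eqref{grad}, $\|a^{1/2}Bv\|_\Gamma=O(\delta^{-1/2})$. So \eqref{star} holds, and Proposition \ref{prop} applies again.

Suppose instead that (S) holds. Put $M=x-x_0$ and $I(\phi)=\int_\Gamma\phi\,(|v|^2-|h\nabla_\Gamma v|^2)$. Rellich's identity for the multiplier $M\cdot\nabla v$ reads
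\[
2+o(1)=I(M\cdot\nu)+2\Re(h\partial_\nu v,\ M\cdot h\nabla_\Gamma v)_\Gamma .
\]
The last term tends to zero by \eqref{qm}, \eqref{grad} and Lemma \ref{trace}.

Given $\epsilon>0$, choose a smooth $\phi_1\ge0$ with $M\cdot\nu-\epsilon\le\phi_1\le(M\cdot\nu)_+$. Then $M\cdot\nu=\phi_1+2\epsilon-\phi_2^2$ with $\phi_2$ smooth and positive. By (S), $I(\phi_1)\le c_0^{-1}\|a^{1/2}v\|_\Gamma^2\to0$. By \eqref{en}, $I(1)=O(1)$. By Lemmas \ref{trace} and \ref{null},
\[
I(\phi_2^2)=(R_0\phi_2v,\phi_2v)_\Gamma+O(h^{1/3})\ge-o(1).
\]
Thus $2\le C\epsilon$ for every $\epsilon>0$, which is impossible. \qed

\section{Loss of Uniform Stability -- Proof of Theorems \ref{T1} and \ref{T3}}

Put $K(h)=\max\{1,\|(i/h-\W)^{-1}\|\}$. To bound $K$ from below, we need not satisfy the boundary condition exactly.

\begin{lemma}\label{dual}
Let $\Gamma_a\neq\emptyset$. Let $U\in C^\infty(\overline\Omega)$ be real, with $\partial_\nu U=0$ a.e.\ on $\{a=0\}$. Then
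\[
\|U\|\le K\big(h^{-1}\|PU\|+Ch^{2/3}\|U\|_\Gamma\big)+K^{1/2}\big(\|a^{1/2}U\|_\Gamma+\|a^{-1/2}h\partial_\nu U\|_\Gamma\big),
\]
where $C$ depends only on $\Omega$ and on upper bounds for $a$ and $\kappa$.
\end{lemma}
\begin{proof}
Solve $(i/h-\W)(z,w)=(0,U)$. Then $w=iz/h$, $Pw=ihU$ and $h\partial_\nu w=-(ia+h\kappa)w$. We have $\|w\|,\|h\nabla w\|\le K\|U\|$, and dissipativity gives $\|a^{1/2}w\|_\Gamma^2\le K\|U\|^2$. So $[w]_h\lesssim K\|U\|$. By Lemma \ref{trace} and density, $\|w\|_\Gamma\lesssim Kh^{-1/3}\|U\|$. Insert these bounds in Green's formula
\[
ih\|U\|^2=\int_\Omega w\,PU+h\int_\Gamma w\,(h\partial_\nu U+iaU+h\kappa U).\qedhere
\]
\end{proof}

\subsection{A trapped standing wave}

Let $x_*$ be a point of $\Gamma$ farthest from the origin, so that $q>0$ there. Put $\eps=h^{1/3}$, and let $-\zeta<0$ be the largest zero of $\Ai'$. Recall that $\Ai>0$ on $[-\zeta,\infty)$.

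On a fixed neighborhood $O\subset\Gamma$ of $x_*$, the method of characteristics gives a real solution $\theta$, smooth in $y$ and in small $\eps\geq0$, of
\[
|d\theta|^2+\eps^2\zeta\,q_\theta^{2/3}=1,\qquad q_\theta:=q(y,d\theta)\ge c>0 .
\]
We may assume that $|d\theta|^2\ge1/2$. Define the nodal strips
\[
\mathcal N_\delta=\{y\in O:\ \dist(\theta(y)/h,\pi\mathbb Z)<\delta\}.
\]

\begin{proposition}\label{trap}
Let $0\ne F\in C_c^\infty(O)$ be real. There is $c_F>0$ with the following property. Suppose that $h$ and $\delta$ are sufficiently small, that $\delta\ge\eps$, and that, with $\Lambda=\eps^2\delta^{-2}$,
\begin{equation}\label{comb}
\Lambda\mathbf 1_{\mathcal N_\delta}\le a\le2\Lambda(\mathbf 1_{\mathcal N_{2\delta}}+\delta^3)\quad\text{a.e.\ on }\supp F .
\end{equation}
Then $K(h)\ge c_F/\delta$. The constants depend on $a$ and $\kappa$ only through upper bounds for them.
\end{proposition}
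\begin{proof}
\emph{Step 1: the Airy layer.} Put $\rho=r/\eps^2$ and
\[
\mathcal L=-\partial_\rho^2+q_\theta\rho-\zeta q_\theta^{2/3},\qquad
\mathcal T=2\nabla_\Gamma\theta\cdot\nabla_\Gamma+\Delta_\Gamma\theta .
\]
For a smooth profile $Z(y,\rho)$, rapidly decreasing in $\rho$ with all its derivatives, Taylor expansion in $r$ gives
\[
P(e^{i\theta/h}Z)=e^{i\theta/h}\big(\eps^2\mathcal LZ-i\eps^3\mathcal TZ+O(\eps^4\langle\rho\rangle^{-\infty})\big).
\]
The positive function $A=\Ai(q_\theta^{1/3}\rho-\zeta)$ satisfies $\mathcal LA=0$ and $\partial_\rho A|_{\rho=0}=0$. Set
\[
Z_0=FA,\qquad Z_1=A\int_0^\rho A(y,s)^{-2}\int_s^\infty(A\,\mathcal TZ_0)(y,t)\,dt\,ds .
\]
Then $\mathcal LZ_1=\mathcal TZ_0$ and $Z_1|_{\rho=0}=0$. By the Airy asymptotics, $Z_1$ and its derivatives are bounded by $A$ times a polynomial in $\rho$. Therefore
\[
U_0=\chi(r)\Im\big(e^{i\theta/h}(Z_0+i\eps Z_1)\big)
\]
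satisfies $\|U_0\|\asymp\eps$ and $\|PU_0\|\lesssim\eps^5$. On $\Gamma$,
\[
U_0=\Ai(-\zeta)F\sin(\theta/h),\qquad h\partial_\nu U_0=\eps^2G\cos(\theta/h),
\]
where $G=-\partial_\rho Z_1|_{\rho=0}$ is uniformly smooth and supported in $\supp F$.

\emph{Step 2: moving the Neumann data to the nodes.} Fix an even, nonzero $0\le\phi\in C_c^\infty(-1,1)$. Choose $C_\delta\asymp\delta^{-1}$ so that
\[
\phi_\delta(s):=C_\delta\sum_{j\in\mathbb Z}(-1)^j\phi\Big(\frac{s-j\pi}\delta\Big)=\cos s+\sum_{n\ge3}c_n\cos ns .
\]
Only odd $n$ occur, and $|c_n|\le C_N(1+n\delta)^{-N}$. The harmonics $n\ge3$ are evanescent. With $s_n=(n^2|d\theta|^2-1)^{1/2}\asymp n$, put
\[
U_1=\eps^2\chi(r)G\sum_{n\ge3}c_ns_n^{-1}e^{-s_nr/h}\cos(n\theta/h).
\]
The complex phases $\varphi=\pm in\theta-s_nr$ satisfy $\nabla\varphi\cdot\nabla\varphi+1=O(n^2r)$. Hence
\[
|P(\chi Gs_n^{-1}e^{\varphi/h})|\lesssim(nr+h)e^{-cnr/h},
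\]
and the right side has $L^2$ norm $O(h^{3/2}n^{-1/2})$. Summing in $n$ and using $\delta\ge\eps$, we get
\[
\|PU_1\|\lesssim\eps^2h^{3/2}\delta^{-1/2}\le\eps^6,\qquad
\|U_1\|\lesssim\eps^2h^{1/2},\qquad
\sup|U_1|\lesssim\eps^2\delta^{-1}\le\delta .
\]

\emph{Step 3: conclusion.} The function $U=U_0+U_1$ satisfies $\|U\|\asymp\eps$ and $\|PU\|\lesssim\eps^5$. Its trace is bounded, is supported in $\supp F$, and is $O(\delta)$ on $\mathcal N_{2\delta}$. Its Neumann data are
\[
h\partial_\nu U=\eps^2G\,\phi_\delta(\theta/h)=O(\eps^2\delta^{-1})\mathbf 1_{\mathcal N_\delta}.
\]
The set $\mathcal N_{2\delta}\cap\supp F$ has measure $O(\delta)$. So \eqref{comb} gives
\[
\|a^{1/2}U\|_\Gamma^2\lesssim\Lambda\delta^3=\eps^2\delta,\qquad
\|a^{-1/2}h\partial_\nu U\|_\Gamma^2\lesssim\frac{\eps^4}{\Lambda\delta}=\eps^2\delta .
\]
Lemma \ref{dual} yields $1\lesssim K\eps+(K\delta)^{1/2}$. Since $\eps\le\delta$, this gives $K\gtrsim1/\delta$.
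\end{proof}

\subsection{Construction of the feedback}

Take $x_0=x_*+\nu(x_*)$, and shrink $O$ so that $(x-x_0)\cdot\nu<0$ on $\overline O$. Any feedback that is bounded below outside $O$ then satisfies (S).

Choose disjoint closed balls $B_j\subset O\setminus\{x_*\}$ shrinking to $x_*$. In the interior of $B_j$, choose a nonzero real test function $F_j$ and a cutoff $0\le\tilde F_j\le1$ equal to $1$ on $\supp F_j$. Let $a_0\ge0$ be smooth, with zero set exactly $\{x_*\}\cup\bigcup_j\supp F_j$.

Let $0\le\tilde\phi\le1$ be a smooth function supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. For parameters $h_j,\delta_j$ to be chosen, with the corresponding $\theta_j$ and $\Lambda_j$, set
\[
a=a_0+\sum_ja_j,\qquad
a_j=\Lambda_j\tilde F_j\Big(\delta_j^3+\sum_{l\in\mathbb Z}\tilde\phi\Big(\frac{\theta_j/h_j-l\pi}{\delta_j}\Big)\Big).
\]
Then $a$ is bounded, is smooth and positive away from $x_*$, and satisfies \eqref{comb} on each $\supp F_j$. We have $|a_j|\le2\Lambda_j$, and the Lipschitz constant of $a_j$ is at most $C_j\Lambda_j/(h_j\delta_j)$. By concavity of $\omega$,
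\begin{equation}\label{hold}
\|a_j\|_{C^\omega}\le C_j\frac{\Lambda_j}{\omega(h_j\delta_j)}
=C_j\,\delta_j^{-8/3}\,\frac{(h_j\delta_j)^{2/3}}{\omega(h_j\delta_j)},
\end{equation}
where $C_j$ does not depend on $h_j$ or $\delta_j$.

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Theorem \ref{T2} shows that (i) implies (iii), and (iii) implies (ii) by taking $\gamma\equiv0$.

Suppose that (i) fails, so that $\limsup_{s\to0}\omega(s)s^{-2/3}=\infty$. First fix $\delta_j$ small, with $c_{F_j}/\delta_j\ge j$. Then choose $h_j\le\min(\delta_j^3,1/j)$ small, with the right side of \eqref{hold} at most $2^{-j}$. The resulting $a$ belongs to $C^\omega$ and satisfies (S), hence (G). But $K(h_j)\ge j$ by Proposition \ref{trap}, so (ii) fails.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Take $\delta_j=M_jh_j^{1/p_\sigma}$ with $M_j\ge1$. Since $p_\sigma\ge3$, we have $\delta_j\ge h_j^{1/3}$. As in \eqref{hold},
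\[
\|a_j\|_{C^\sigma}\le C_jh_j^{2/3-\sigma}\delta_j^{-2-\sigma}=C_jM_j^{-2-\sigma}.
\]
Fix $M_j$ so that this is at most $2^{-j}$. Then take $h_j$ so small that Proposition \ref{trap} applies and $c_{F_j}/M_j\ge1/\log(1/h_j)$. The function $a$ is continuous and belongs to $C^\sigma$, and \eqref{lower} holds with $\lambda_j=1/h_j$.

For the indicator example, take $\delta_j=h_j^{1/3}$, so that $\Lambda_j=1$, and put
\[
\Gamma_0=\bigcup_j\{y\in\operatorname{int}B_j:\ \dist(\theta_j(y)/h_j,\pi\mathbb Z)>\delta_j\}.
\]
Then $a=\mathbf 1_{\Gamma_1}$ satisfies (S) and \eqref{comb}, and \eqref{lower} follows in the same way. The statements on decay follow from the criterion recalled in Section 3.
\end{proof}

Note that $a_0\le a\le\max a$, and that both $a_0$ and the constant $\max a$ are smooth feedbacks satisfying (S). The continuous counterexamples thus lie between two exponentially stabilizing feedbacks.

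\section{Proof of Theorem \ref{T4} -- Global Solutions and Nonlinear Stability}

For rough $a$, elements of $\HH_1$ need not have $u\in H^2$, and we use a substitute. Since $d\le3$, we have $\Delta u\in L^2(\Omega)$ and $\partial_\nu u\in L^4(\Gamma)$, and both spaces embed in the dual of $W^{1,6/5}(\Omega)$. The $L^p$ theory of the Neumann problem gives $\|u\|_{W^{1,6}}\lesssim\|\Phi\|_{\HH_1}$. By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{infty}
\|u\|_{L^\infty}\lesssim\|\Phi\|_\HH^{1/2}\|\Phi\|_{\HH_1}^{1/2}.
\end{equation}
The bilinear map $\mathcal B(\Phi,\tilde\Phi)=2k(\dot u\dot{\tilde u}+u\ddot{\tilde u})$ therefore satisfies
\begin{equation}\label{bil}
\|\mathcal B(\Phi,\tilde\Phi)\|\lesssim\|\Phi\|_\HH^{1/2}\|\Phi\|_{\HH_1}^{1/2}\|\tilde\Phi\|_\HH .
\end{equation}

For $\Phi_0\in\HH_1$ and $f\in C([0,\infty);L^2)$, let $\mathcal F=(0,0,f)$ and
\begin{equation}\label{duh}
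\Phi(t)=S(t)\Phi_0+\int_0^tS(t-s)\mathcal F(s)\,ds .
\end{equation}
Define $\Upsilon(t)\in(H^1)'$ by $\langle\Upsilon,\phi\rangle=(\ddot u,\phi)+(u,\phi)_\kappa+(a\dot u,\phi)_\Gamma$. A state belongs to $\HH_1$ exactly when $\Upsilon\in L^2$, and then $\Upsilon=\ddot u-\Delta u$. The weak form of the equation is $\Upsilon_t+m\Upsilon=f-\gamma\ddot u$. Hence $\Phi\in C([0,\infty);\HH_1)$ and
\begin{equation}\label{h1}
\|\Phi(t)\|_{\HH_1}\lesssim e^{-mt}\|\Phi_0\|_{\HH_1}+\|\Phi(t)\|_\HH+\int_0^te^{-m(t-s)}\big(\|\Phi(s)\|_\HH+\|f(s)\|\big)ds .
\end{equation}
Uniqueness of mild solutions follows from \eqref{bil}, \eqref{h1} and Gronwall's lemma.

\emph{Part (i).} Let $\mathcal X$ be the Banach space of functions $\Phi\in C([0,\infty);\HH_1)\cap C^1([0,\infty);\HH)$ with $u_t=\dot u$, $z_t=w$ and
\[
\|\Phi\|_{\mathcal X}=\sup_t\,(1+t)^p\|\Phi(t)\|_{\HH_1}+\sup_t\|\Phi_t(t)\|_\HH<\infty .
\]
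For $f=\mathcal B(\Phi,\tilde\Phi)$ we have $f_t=2k(u_{tt}\tilde u_t+2u_t\tilde u_{tt}+u\tilde u_{ttt})$. Also $\|u_{tt}\|_{H^1}+\|u_{ttt}\|\lesssim\|\Phi_t\|_\HH$. By \eqref{infty} and the embedding $H^1\subset L^4$,
\[
|\!|\!|f|\!|\!|:=\sup_t\,(1+t)^p\big(\|f(t)\|+\|f_t(t)\|\big)\lesssim\|\Phi\|_{\mathcal X}\|\tilde\Phi\|_{\mathcal X}.
\]
Conversely, if $f\in C^1([0,\infty);L^2)$ and $\Phi_0\in\mathcal D(\A)$, the function \eqref{duh} is a classical solution, and
\[
\Phi_t=S(t)\big(\A\Phi_0+\mathcal F(0)\big)+\int_0^tS(t-s)\mathcal F_t(s)\,ds,\qquad
\Phi=\A^{-1}(\Phi_t-\mathcal F).
\]
Since $p>1$, the function $(1+t)^{-p}$ is integrable and dominates its convolution with itself, up to a constant. Boundedness of $S(t)$, \eqref{poly} and \eqref{h1} therefore give $\|\Phi\|_{\mathcal X}\lesssim\varrho+|\!|\!|f|\!|\!|$. For small $\varrho$, the map given by \eqref{duh} with $f=\mathcal B(\Phi,\Phi)$ is a contraction on a ball of radius $C\varrho$ in $\mathcal X$. This proves (i).

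\emph{Part (ii).} Take $\omega_0>0$ smaller than both $m$ and the decay rate of $S(t)$. For $0<\vartheta\le1$ put
\[
\|\Phi\|_\vartheta=\vartheta^{-1}\|\Phi\|_\HH+\vartheta\|\Phi\|_{\HH_1}.
\]
By \eqref{bil}, $\|\mathcal B(\Phi,\tilde\Phi)\|\lesssim\vartheta\|\Phi\|_\vartheta\|\tilde\Phi\|_\vartheta$. By Theorem \ref{T2} and \eqref{h1}, the function \eqref{duh} satisfies
\[
\sup_te^{\omega_0t}\|\Phi(t)\|_\vartheta\lesssim\|\Phi_0\|_\vartheta+\vartheta^{-1}\sup_te^{\omega_0t}\|f(t)\| .
\]
Both estimates are uniform in $\vartheta$. So the contraction argument applies whenever $\|\Phi_0\|_\vartheta$ is below a fixed constant, and it gives $\|\Phi(t)\|_\vartheta\lesssim e^{-\omega_0t}\|\Phi_0\|_\vartheta$.

Choose $\vartheta^2=\|\Phi_0\|_\HH/\|\Phi_0\|_{\HH_1}$. Then
\[
\|\Phi_0\|_\vartheta=2\big(\|\Phi_0\|_\HH\|\Phi_0\|_{\HH_1}\big)^{1/2}=2\vartheta\|\Phi_0\|_{\HH_1},
\]
and (ii) follows. \qed

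\end{document}
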